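# On generating vector fields for distance-only formation control: Lie bracket approximation and almost global stability

Claude

*Autonomous unpublished manuscript*

**Keywords:** Formation control; distance-only measurements; rigidity; Lie bracket approximation; almost global stability.

**Abstract.** We consider agents in $\mathbb R^d$ that must assume a prescribed shape while measuring only their distances to some of the other agents. They share a clock and the handedness of their body frames, but have no memory, communication or compass. We first show that oscillating feedback with vanishing amplitudes generates every equivariant polynomial motion of a strongly connected group, up to a scalar factor. We then settle the global stabilization problem in this model for every directed sensing graph, every $d\ge2$ and every target with distinct points. If each group that senses nobody outside itself is rigid, then a smooth, bounded, time-periodic feedback makes the target shape asymptotically stable and attractive from almost every initial configuration. Otherwise even local stabilization is impossible. In particular, every rigid undirected formation can be stabilized almost globally.

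## 1 Introduction

Vehicles without a common coordinate system can maintain a shape by regulating some of their mutual distances. The standard feedback is the gradient of the squared distance errors, which requires the relative positions of neighbors. It stabilizes infinitesimally rigid formations locally [16], but it also has undesired equilibria [1]. Global stabilization of general rigid or directed formations is a long-standing problem; see the survey [21].

Almost global convergence is known for special graphs, such as triangles [9] and triangulated Laman graphs [8]. Signed areas have been used to exclude flipped shapes [2], and complex Laplacians give global results in the plane [18]. All these designs use relative positions. A global law for planar rigid formations was proposed in [26] and refuted in [27]. For directed graphs with cycles there are local results [28], and an obstruction to robust global stabilization by time-invariant feedback [4].

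When only distances are measured, relative positions can be estimated from stored data [7, 15]. The work closest to ours is that of Suttner and Sun [25]. Their memoryless extremum seeking law approximates the gradient law and stabilizes infinitesimally rigid undirected formations locally. To our knowledge, no memoryless distance-only law was known to stabilize general rigid formations almost globally.

Our starting point is the paper of Grushkovskaya, Zuyev and Ebenbauer [13], which builds on [10, 23, 24]. It describes the pairs of output-dependent vector fields that have a prescribed Lie bracket. It also shows that, when the fields vanish at the target, the remainder over one period can be dominated by the bracket term. This yields stability in the sense of Lyapunov.

Our first contribution is to iterate this construction across different agents. The resulting brackets give each agent access to the whole shape of its group, so we are no longer confined to the gradient flow of the distance errors.

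Our second contribution is a necessary and sufficient condition for almost global stabilization. It requires no genericity, infinitesimal rigidity or global rigidity. The agents reach the prescribed shape even when other shapes have the same measured distances.

Several further ideas are borrowed. Brackets along directed paths appear in distributed optimization [20], exact steering in a nilpotent group in [17], agents moving in turns in [7], and density functions for almost global stability in [22].

Section 2 states the problem. Section 3 contains the two main results, and Section 4 applies them to particular graphs. The stability proof is given in Appendix A.

## 2 Preliminaries

### 2.1 Notations

The Euclidean norm is $|\cdot|$. Vector fields act on functions as derivations, and $\mathrm{ad}_VW=[V,W]=VW-WV$. The identity map is $\mathrm{id}$. For $p=(p_1,\dots,p_N)$ and an index set $S$, we write $p_S=(p_i)_{i\in S}$. The letters $c$ and $M$ denote positive constants that may change from line to line.

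### 2.2 Lie bracket approximations

Consider a system with smooth vector fields,
$$\dot x=\sum_{\alpha=1}^q v_\alpha(t)G_\alpha(x),\qquad t\in[0,1].\tag{1}$$
Let $\Lambda$ be a Lie polynomial of degree at most $\ell$ in $q$ letters. For a formal series $P$ in these letters, $[P]_\nu$ is the differential operator obtained by deleting the words longer than $\nu$ and substituting $G_1,\dots,G_q$.

**Lemma 1** ([11, Chapter 7], [17]). *Let $\nu\ge\ell$. For each $h\in(0,1]$ there is an input $v\in C_c^\infty((0,1);\mathbb R^q)$, depending only on $\Lambda,\nu,h$, such that $\|v\|_{L^1}\le Mh^{1/\ell}$ and every solution of (1) satisfies*
$$x(1)=\big([e^{h\Lambda}]_\nu\,\mathrm{id}\big)(x(0))+\sum_{\alpha_0,\dots,\alpha_\nu}\ \int\limits_{0<t_0<\dots<t_\nu<1}(G_{\alpha_0}\cdots G_{\alpha_\nu}\mathrm{id})(x(t_0))\prod_{j=0}^{\nu}v_{\alpha_j}(t_j)\,dt_j .\tag{2}$$
*The constant $M$ does not depend on $h$.*

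This is the Chen–Fliess expansion combined with Chow's theorem in the free nilpotent group of step $\nu$. The element $e^{h\Lambda}$ is the dilation by $h^{1/\ell}$ of an element of a fixed bounded set. Such elements are truncated signatures of piecewise linear paths of bounded length, and these paths can be parametrized smoothly. We call one application of $v$ a *step*.

### 2.3 Formation control problem

Let $N\ge2$ and $d\ge2$. Agent $i$ has position $p_i\in\mathbb R^d$ and a constant, unknown body frame $R_i\in SO(d)$. It measures $z_{ij}=|p_i-p_j|^2$ for $j$ in a set $\mathcal N_i\not\ni i$. The pairs $(i,j)$ with $j\in\mathcal N_i$ are the edges of the *sensing graph*. A *distance-only law* has the form
$$\dot p_i=R_i\,u_i\big(t,(z_{ij})_{j\in\mathcal N_i}\big),\qquad i=1,\dots,N,\tag{3}$$
where $u_i$ is continuous, locally Lipschitz in the distances, and independent of the frames.

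Fix a target $p^*$ with pairwise distinct points, and let $z^*_{ij}=|p_i^*-p_j^*|^2$. For a set $S$ of agents put
$$\mathcal T_S=\{(Qp_i^*+b)_{i\in S}:\ Q\in SO(d),\ b\in\mathbb R^d\},\qquad \mathcal T=\mathcal T_{\{1,\dots,N\}}.$$

**Definition 1.** A law (3) *stabilizes the formation locally* if, for every choice of frames:

- all points of $\mathcal T$ are equilibria;
- for all $t_0$ and $\epsilon>0$, solutions that start sufficiently close to $\mathcal T$ at time $t_0$ remain $\epsilon$-close to $\mathcal T$ and satisfy $\operatorname{dist}(p(t),\mathcal T)\to0$.

It stabilizes the formation *almost globally* if, in addition, for every choice of frames $\operatorname{dist}(p(t),\mathcal T)\to0$ for Lebesgue almost every initial configuration.

A nonempty set $S$ of agents is *closed* if $\mathcal N_i\subseteq S$ for all $i\in S$. Its motion does not depend on the other agents. For a closed set $S$, let
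$$\mathcal Z_S=\{p_S:\ z_{ij}=z_{ij}^*\text{ for all }i\in S,\ j\in\mathcal N_i\}.$$
We call $S$ *rigid* if $\mathcal Z_S$ and $\mathcal T_S$ coincide near $p_S^*$. This is the usual rigidity of a bar framework [3]. By symmetry, it means that $\mathcal T_S$ is open and closed in $\mathcal Z_S$.

## 3 Main results

### 3.1 Vector fields for approximating equivariant flows

The generating pairs of [13] are given by
$$F_2(z)=-F_1(z)\int\frac{F_0(z)}{F_1(z)^2}\,dz,\tag{4}$$
so that $F_1F_2'-F_2F_1'=-F_0$. We apply them to two different vector fields. For any function $z$ and fields $V,W$, the Leibniz rule gives
$$[F_1(z)V,F_2(z)W]-[F_2(z)V,F_1(z)W]=-F_0(z)\big((Vz)W+(Wz)V\big).\tag{5}$$
The case $V=W$ is the gradient formula of [13]. Related identities occur in the algebraic theory of vector fields [12].

Let $C$ be a strongly connected component of the sensing graph. Its *edges* are the pairs $(i,j)$ with $i\in C$ and $j\in\mathcal N_i$, and we assume that it has at least one. Its *anchors* are the agents outside $C$ that are sensed from $C$. They form a set $B$ and are at rest throughout this subsection. Put
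$$\phi_{ij}=z_{ij}(z_{ij}-z_{ij}^*)^2,\qquad \Psi=\sum_{i\in C}\sum_{j\in\mathcal N_i}\phi_{ij}.$$

For $i\in C$, let $X_{is}$ be the field that moves $p_i$ along the $s$-th column of $R_i$. These fields commute. A distance-only law can apply the *generating fields*
$$\phi_{ij}\,f(z_{ij})\,X_{is},\qquad i\in C,\quad j\in\mathcal N_i,\quad f\text{ a real polynomial}.\tag{6}$$
Let $\mathcal L$ be the real Lie algebra that they generate. We treat the frames as variables, so an identity in $\mathcal L$ holds for all frames at once.

Let $\mathcal O$ be the algebra generated by the entries of
$$R_i^\top R_j\quad(i,j\in C),\qquad R_i^\top(p_j-p_l)\quad(i\in C,\ j,l\in C\cup B).$$
It is stable under every $X_{is}$. Let $\mathcal V=\sum_{i,s}\mathcal O X_{is}$.

**Theorem 1.** *If $W\in\mathcal V$, then $\Psi^mW\in\mathcal L$ for all sufficiently large $m$. In particular, this holds for every polynomial field $\dot p_i=W_i(p_{C\cup B})$, $i\in C$, that is invariant under translations and equivariant under $SO(d)$.*

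**PROOF.** The second statement follows from the first, because
$$R_i^\top W_i(p)=W_i\big((R_i^\top(p_j-p_i))_j\big)\in\mathcal O^d.$$

*Step 1.* Fix an edge $(l,l')$ of $C$, and write $z=z_{ll'}$ and $\phi=\phi_{ll'}$. Primes on polynomials denote derivatives in $z$. We allow vector fields with coefficients in $\mathcal O[1/\phi]$. Define
$$\mathcal K=\{V:\ \text{for some }n,\ F(z)V\in\mathcal L\text{ for all polynomials }F\text{ divisible by }\phi^n\}.$$
This linear space contains $X_{l1},\dots,X_{ld}$. It is stable under multiplication by $z$ and by $1/\phi$, hence also by $1/z$.

Take $F_1=\phi^n$ in (4), and any $F_0$ divisible by $\phi^{2n}$. Then $F_2$ is a polynomial divisible by $\phi^n$, so (5) gives
$$(Vz)W+(Wz)V\in\mathcal K\qquad(V,W\in\mathcal K).\tag{7}$$
Thus $V_0=\frac1{4z}\sum_s(X_{ls}z)X_{ls}$ belongs to $\mathcal K$, and $V_0z=1$. Taking $V=V_0$ in (7) yields
$$(Wz)V_0\in\mathcal K\qquad(W\in\mathcal K).\tag{8}$$

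*Step 2.* We show that $\mathcal K$ is a Lie algebra and that $[\mathcal L,\mathcal K]\subseteq\mathcal K$. Let $Y\in\mathcal L$ and $W\in\mathcal K$, and put $P=[Y,W]$ and $Q=(Yz)W$. If $F$ and $G$ are divisible by a high power of $\phi$, then $\mathcal L$ contains $[Y,FW]=FP+F'Q$. It therefore contains
$$\begin{aligned}\Gamma(F,G)&=[GV_0,\,FP+F'Q]\\&=FG[V_0,P]+F'G\big(P+[V_0,Q]\big)-FG'(Pz)V_0+F''GQ-F'G'(Qz)V_0.\end{aligned}$$
A second difference removes the terms with at most one derivative:
$$\Gamma(z^2F,G)-2\Gamma(zF,zG)+\Gamma(F,z^2G)=2FG\big(Q+(Qz)V_0\big).$$
Hence $Q+(Qz)V_0\in\mathcal K$. Applying (8) to this field gives $(Qz)V_0\in\mathcal K$, so $Q\in\mathcal K$. The relation $FP=[Y,FW]-F'Q$ then gives $P\in\mathcal K$.

For $V\in\mathcal K$, apply this to $Y=\phi^nV$ with $n$ large. We obtain $(Vz)W\in\mathcal K$ for all $V,W\in\mathcal K$, and then
$$\phi^n[V,W]=[\phi^nV,W]+(\phi^n)'(Wz)V\in\mathcal K.$$

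*Step 3.* Suppose that $X_{j1}\in\mathcal K$ and that $i\in C$ senses $j$. By Step 2,
$$720\,X_{is}=\mathrm{ad}_{X_{j1}}^6(\phi_{ij}X_{is})\in\mathcal K.$$
Every agent of $C$ has a directed path to $l$. Hence all the fields $X_{is}$ belong to $\mathcal K$.

*Step 4.* The algebra $\mathcal M=\{b\in\mathcal O:\ b\mathcal K\subseteq\mathcal K\}$ contains $1$ and $z$. Since $(Vb)W=[V,bW]-b[V,W]$, it is stable under every $V\in\mathcal K\cap\mathcal V$.

Suppose that $z_e\in\mathcal M$ for an edge $e$ with an endpoint $i\in C$. Then $\xi=\frac12X_{i1}z_e$ lies in $\mathcal M$ and satisfies $X_{i1}\xi=1$. For $j\in\mathcal N_i$ we have
$$\Big(\sum_s\mathrm{ad}^2_{X_{is}}\Big)^2(\phi_{ij}X_{i1})=\big(24(d+2)(d+4)z_{ij}+\mathrm{const}\big)X_{i1}\in\mathcal K.$$
Applying this field to $\xi$ shows that $z_{ij}\in\mathcal M$.

Following directed paths from $l$, we get $z_{ij}\in\mathcal M$ for all edges of $C$. Differentiation gives the entries of $R_i^\top(p_i-p_j)$ and, for $j\in C$, those of $R_i^\top R_j$. Sums and products along paths generate $\mathcal O$ from these entries. Thus $\mathcal M=\mathcal O$, and $\mathcal V\subseteq\mathcal K$ by Step 3. This holds for every choice of the edge in Step 1.

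*Step 5.* Let $X=X_{is}$, and choose $\xi\in\mathcal O$ with $X\xi=1$. Identity (5) for the pair $(1,\xi)$ reads
$$2fgX=[fX,\xi gX]-[\xi fX,gX].$$
Step 4 and induction on the number of edges now give the following statement. For each nonempty set $\mathcal E$ of edges and each $W\in\mathcal V$, the field $\prod_{e\in\mathcal E}\phi_e^{n_e}W$ lies in $\mathcal L$ whenever all the exponents $n_e$ are large enough.

Suppose that $\mu W\notin\mathcal L$ for infinitely many monomials $\mu$ in the $\phi_e$. Pass to a subsequence along which each exponent is constant or tends to infinity. Absorbing the constant factors into $W$ contradicts the preceding statement. So there are only finitely many such monomials, and expanding $\Psi^m$ completes the proof. $\square$

### 3.2 Examples

The sum $\sum_s[F_1(z_{ij})X_{is},F_2(z_{ij})X_{is}]$ moves agent $i$ with velocity $-2F_0(z_{ij})(p_i-p_j)$. Brackets of this kind reproduce gradient laws, as in [25], together with their undesired equilibria.

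Longer brackets give more. By Theorem 1, an agent $i$ on a directed cycle can realize the velocity $\Psi^m(p_l-p_i)$ for an agent $l$ of the cycle that it does not sense. In the plane, it can also realize this velocity rotated by a right angle. Such fields distinguish a shape from its mirror image, although the two have the same distances.

### 3.3 Stability conditions

The only assumption on the graph and the target is the following.

**A1** *Every closed set of agents is rigid.*

For a strongly connected graph, and in particular for a connected undirected graph, A1 says just that the target framework is rigid.

**Theorem 2.** *Let $d\ge2$, and let the points of $p^*$ be pairwise distinct.*

*I. If A1 fails, then no distance-only law stabilizes the formation locally.*

*II. If A1 holds, then for every $\bar u>0$ there is a time-periodic distance-only law of class $C^\infty$, with $|u_i|\le\bar u$, that stabilizes the formation almost globally.*

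*III. If, in addition, the graph is strongly connected, then there is $\kappa>0$ such that every solution attracted to $\mathcal T$ under this law satisfies $|p(t)-p^\infty|=O(t^{-\kappa})$ for some $p^\infty\in\mathcal T$.*

Appendix A contains the proof. There we construct an equivariant polynomial field that descends $\Psi$ near the target and expands a weighted volume elsewhere. Theorem 1 and Lemma 1 realize this field up to the factor $\Psi^m$. Because the generating fields vanish with $\Psi$, the remainder is of order $\Psi^{m+1}$. One fixed period therefore works both near the target and near the wrong shapes.

**Remark 1.** Asymptotic stability with attraction from every initial configuration is impossible for a periodic law (compare [5]). Modulo translations, $\mathcal T$ is a closed manifold of positive dimension. Under such a law, an iterate of the period map would send a ball containing it into a tubular neighborhood while fixing it pointwise. The manifold would be a retract of a ball, which contradicts its nonzero top homology modulo 2.

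Exponential stability is also impossible in general for smooth periodic laws. For two agents, put $x=p_1-p_2$ and $e=|x|^2-z_{12}^*$. Then $\dot e=e\langle x,g(t,e)\rangle$ for a smooth $g$. The transverse Floquet exponent is odd in $x$, so it cannot be negative on the whole target sphere.

## 4 Examples

### 4.1 Undirected formations

Theorem 2 applies to every rigid framework with distinct points. This includes complete graphs in any dimension, and generic planar realizations of the triangular prism and of $K_{3,3}$, which are not triangulated Laman graphs. It also includes three collinear agents that all sense each other. That framework is rigid but not infinitesimally rigid, so the local theorems of [16, 25] do not cover it.

Consider next two nondegenerate planar triangles with a common edge. Reflecting one triangle across this edge preserves all five measured distances. The flipped shape is therefore an equilibrium of every stabilizing distance-only law. Under the law of Theorem 2, it attracts only a null set.

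### 4.2 Directed formations

The planar *two-cycles* formation has the edges $(1,2),(2,3),(3,1),(1,4),(4,3)$. It is strongly connected and rigid, so it can be stabilized almost globally. This is the graph for which [4] proves an obstruction. There is no conflict, since our law is periodic in time and is designed from the whole target.

Now take the edges $(2,1),(3,1),(4,1),(4,2),(4,3)$, a graph of the kind studied in the theory of persistence [14]. The underlying planar framework is again rigid. However, the closed set $\{1,2,3\}$ is flexible, so no distance-only law stabilizes this formation.

## 5 Conclusions

For memoryless distance-only feedback, local and almost global stabilizability are equivalent. Both hold exactly when every closed group of agents is rigid. The generating vector fields of [13] make this possible because their iterated brackets carry information across the sensing graph while vanishing at the target.

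The result is an existence theorem. The law is designed in advance from the graph and the whole target, and it uses a common clock and equally handed frames. We give no useful bound on the length of the brackets or on the convergence time, and we do not enforce a minimal separation between agents. Designs of low order and designs without synchronization remain open.

## A Proofs

### A.1 Preliminary results

Assume A1. Number the strongly connected components $C_1,C_2,\dots$ so that each $S_k=C_1\cup\dots\cup C_k$ is closed. There are no two disjoint closed sets, since one could be translated relative to the other. Hence $C_1$ is the only component without anchors, and every agent has a directed path to it.

Fix a component $C=C_k$ that has an edge. Let $o$ be the centroid of its anchors if $k>1$, and the centroid of $C$ if $k=1$. We use the coordinates
$$w=(p_j-o)_{j\in B},\qquad y=(p_i-o)_{i\in C}\in E.$$
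Here $E=(\mathbb R^d)^C$ if $k>1$. If $k=1$, then $E=\{y:\sum y_i=0\}$, the variable $w$ is absent, and conditions on $S_{k-1}$ are void.

The operators $\nabla$, $\operatorname{div}$ and $\Delta$ refer to $y\in E$. The group $SO(d)$ acts diagonally on $(w,y)$. Let $(w^*,y^*)$ correspond to $p^*$, let $H$ be the stabilizer of $w^*$, and put
$$\hat T=SO(d)(w^*,y^*),\qquad T=Hy^*,\qquad Z=\{y:\Psi(w^*,y)=0\},\qquad Z'=Z\setminus T.$$

**Lemma 2.**

*(i) If $p_{S_{k-1}}\in\mathcal T_{S_{k-1}}$ and $(w,y)\in\hat T$, then $p_{S_k}\in\mathcal T_{S_k}$.*

*(ii) The sets $Z$ and $Z'$ are compact, and $Z'$ is semialgebraic of codimension at least two in $E$.*

*(iii) On $\{w^*\}\times Z$ we have $\nabla\Psi=0$ and $\Delta\Psi>0$.*

*Proof.* (i) After a rigid motion, $p_{S_{k-1}}=p^*_{S_{k-1}}$ and $y\in T$. The group $H$ is the special orthogonal group of the orthogonal complement of the vectors $w_j^*$, so it is connected. The configurations with $y\in T$ thus form a connected subset of $\mathcal Z_{S_k}$ that contains $p^*_{S_k}$. By rigidity, this subset lies in $\mathcal T_{S_k}$.

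(ii) All edges of $C$ have bounded length on $Z$, so $Z$ is compact. If $y\in Z$ is close to $y^*$, then no edge has length zero, and all edges have their target lengths. Rigidity of $S_k$ gives $y\in T$. By $H$-invariance, $T$ is open in $Z$, so $Z'$ is compact.

Each set $\{p_i=p_j\}$ has codimension $d\ge2$. It remains to consider the set $Z_0\subseteq Z$ where all edges have their target lengths. If all edges of $C$ join the same two agents, then $Z_0$ is a sphere in $E\cong\mathbb R^d$. It is connected, so $Z_0=T$.

Otherwise, two edges join different pairs. Their polynomials $z_{ij}-z^*_{ij}$ are irreducible, because $d\ge2$ and $z_{ij}^*>0$. They are not proportional, because they involve different moving agents or distinct anchor positions. Their common zero set therefore has codimension at least two.

(iii) Each $\phi_{ij}$ is nonnegative. At each of its zeros, its Hessian in $y$ is positive semidefinite and nonzero. $\square$

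Choose $r_0$ so that $Z\subset\{|y|<r_0-1\}$ for every component with an edge, and put
$$L=2r_0+3+\sqrt N\max_{i,j}|p^*_i-p^*_j|,\qquad r_1=2N^{3/2}L,$$
$$D_\sigma=\{(w,y):\ \operatorname{dist}(w,SO(d)w^*)\le\sigma,\ |y|\le r_1\}.$$
Fix a smooth positive radial function $\rho$ on $E$ with $\rho=1$ for $|y|\le r_0-1$ and $\rho=|y|^{-\dim E-1}$ for $|y|\ge r_0$.

**Lemma 3.** *There are a bounded invariant open neighborhood $\Omega\subset\{|y|<r_0-1\}$ of $\hat T$, numbers $\delta>0$ and $\theta\in[\frac12,1)$, an invariant polynomial $a(w,y)$ and an equivariant polynomial map $Y(w,y)\in E$ such that*
$$W=a\nabla\Psi+\Psi Y,\qquad U=\Omega\cap\{\Psi<\delta\}$$
*have the following properties on $D_0$.*

*(i) $\Psi>\delta$ on $\partial\Omega$. On $\overline\Omega$, the function $\Psi$ vanishes only on $\hat T$, and $|\nabla\Psi|\ge c\Psi^\theta$.*

*(ii) $\langle W,\nabla\Psi\rangle\le-c|\nabla\Psi|^2$ on $\overline U$.*

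*(iii) $\langle W,y\rangle<0$ for $|y|\ge r_0$.*

*(iv) Outside $U$ we have $\operatorname{div}(\rho W)>0$, and $a>0$ at the zeros of $\Psi$.*

*Proof.* By symmetry, it suffices to check the properties on the fiber $w=w^*$. We first construct smooth data on this fiber.

The Łojasiewicz inequality [19] gives $|\nabla\Psi|\ge c\Psi^\theta$ near the compact set $T$. Let $\Omega$ be a metric neighborhood of $\hat T$, so small that the fiber of $\overline\Omega$ misses $Z'$ and satisfies this inequality. Choose $\delta'>0$ with $\Psi>\delta'$ on the fiber of $\partial\Omega$.

Put $\beta=\exp(-1/(\delta'-\Psi))$ on $\Omega\cap\{\Psi<\delta'\}$, and $\beta=0$ elsewhere. This function is smooth. Where it is positive,
$$\operatorname{div}(-\rho\beta\nabla\Psi)=\beta\Big(\frac{\rho|\nabla\Psi|^2}{(\delta'-\Psi)^2}-\operatorname{div}(\rho\nabla\Psi)\Big).$$
Choose $\delta<\delta'$ so close to $\delta'$ that this divergence is nonnegative outside $U$. Then (i) holds.

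Let $\alpha$ be a smooth $H$-invariant function that equals $1$ near $Z'$ and is supported in $\{|y|<r_0\}\setminus\overline\Omega$. Let $\gamma$ be smooth and radial, with $\gamma=0$ for $|y|\le r_0-1$ and $\gamma=1$ for $|y|\ge r_0$. Put $W_1=\alpha\nabla\Psi-\gamma y$.

By Lemma 2(iii), $\operatorname{div}(\rho W_1)>0$ on $Z'$. For $|y|\ge r_0$, this divergence equals $\rho$. Hence
$$K=\{y\notin U:\ \operatorname{div}(\rho W_1)\le0\}$$
is a compact subset of the open set $O=\{|y|<r_0\}\setminus Z$.

By Lemma 2(ii), the set $\{|y|<r_0\}\setminus Z'$ is path connected. Following a path until it first reaches $T$, we see that every component of $O$ meets $U$. We can therefore choose $f\in C_c^\infty(O)$ such that:

- $f\ge0$ outside $U$;
- $f>-\operatorname{div}(\rho W_1)$ on $K$;
- $f$ has zero integral over each component of $O$.

On a connected open set, a compactly supported smooth function with zero integral is the divergence of a compactly supported smooth field [6]. Thus $f=\operatorname{div}(\rho W_2)$ with $W_2$ compactly supported in $O$. Outside $U$ we have $\operatorname{div}(\rho(W_1+W_2))>0$. This remains true after averaging $W_2$ over $H$.

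Now put $a=\alpha-\lambda\beta$ and $Y=(W_2-\gamma y)/\Psi$, where $Y=0$ near $Z$. Properties (iii) and (iv) hold for every $\lambda>0$. On $\overline U$ we have $\Psi\le M_0|\nabla\Psi|$ for some $M_0$, and $\beta$ is bounded away from zero. For large $\lambda$,
$$a+M_0|Y|<0\quad\text{on }\overline U,\tag{9}$$
which implies (ii).

Conditions (iii), (iv) and (9) are open in the $C^1$ norm of $(a,Y)$ on $\{|y|\le r_1\}$. Extend $a$ and $Y$ by symmetry to $SO(d)w^*\times E$, and then smoothly to all $(w,y)$. Approximate the extensions by polynomials in $C^1$ on a large ball, and average over $SO(d)$. The resulting polynomials have the required properties. $\square$

By Theorem 1, we can fix $m\ge2$ such that $V=\Psi^mW$ is a Lie polynomial $\Lambda$, of some degree $\ell$, in finitely many fields (6). Multiply each of these fields by a smooth compactly supported function of its variable $z_{ij}$, chosen to equal $1$ on the unit neighborhood of $D_1$. The fields are now bounded.

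A *shaping step* applies the input of Lemma 1 with $\nu=2m+2\ell$, while all agents outside $C$ rest. It induces a diffeomorphism $y\mapsto\Phi_h(w,y)$ of $E$. All estimates below are uniform in the frames, which range over a compact set.

**Lemma 4.** *For small $h$, a shaping step that starts at $(w,y)\in D_1$ satisfies*
$$p_C(1)=p_C(0)+hV+h^2\mathcal R_h,\qquad|\mathcal R_h|+|\partial_y\mathcal R_h|\le M\Psi^{m+1},$$
*and $|p_C(t)-p_C(0)|\le M\Psi$ on $[0,1]$. Here $V$ and $\Psi$ are evaluated at $(w,y)$, and $M$ does not depend on $h$.*

*Proof.* Let $I$ be the ideal, in the ring of polynomials in positions and frames, generated by the entries of $(z_{ij}-z^*_{ij})(p_i-p_j)$ over the edges of $C$. Elements of $I^n$ are $O(\Psi^{n/2})$ on bounded sets, and their first derivatives lie in $I^{n-1}$.

The fields (6) have coefficients in $I^2$. A word of length $n\ge1$ in these fields therefore maps $\mathrm{id}$ into $I^{n+1}$. Also $|G\Psi|\le M\Psi$ for each such field $G$.

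The input tends to zero in $L^1$ with $h$. So for small $h$ the trajectory stays where the cutoffs equal $1$. By Gronwall's inequality, $\Psi$ at most doubles along it, and its derivative with respect to the initial point is bounded. This gives the last assertion.

The integrands in (2) lie in $I^{\nu+2}\subseteq I^{2m+3}$, and $\|v\|_{L^1}^{\nu+1}\le Mh^2$. Hence the integral term and its derivative are $O(h^2\Psi^{m+1})$. The other term is
$$\mathrm{id}+hV+\sum_{j=2}^\nu\frac{h^j}{j!}[\Lambda^j]_\nu\,\mathrm{id}.$$
For $j\ge2$ we have $V^j\mathrm{id}\in I^{4m-1}\subseteq I^{2m+3}$. The operator $[\Lambda^j]_\nu$ differs from $V^j$ by words longer than $\nu$. Thus $[\Lambda^j]_\nu\mathrm{id}\in I^{2m+3}$ as well. $\square$

The anchors may move between shaping steps. This changes $w$ and translates $y$. We therefore consider sequences
$$y_{n+1}=\Phi_h(w_n,y_n)+\tau_n,\qquad|y_0|\le r_1,\tag{10}$$
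where $w_n$ and $\tau_n$ are given and do not depend on $y_0$. Put
$$\Psi_n=\Psi(w_n,y_n),\qquad\varepsilon_n=\operatorname{dist}(w_n,SO(d)w^*)+|w_{n+1}-w_n|+|\tau_n|.$$

**Lemma 5.** *For each sufficiently small $h$ there are $\sigma\in(0,1]$ and $n_C\in\mathbb N$ such that the following holds whenever $\sup_n\varepsilon_n\le\sigma$.*

*(a) $|y_n|\le r_1$ for all $n$, and $|y_n|\le r_0+1$ for $n\ge n_C$.*

*(b) A sequence that enters $U$ stays in $U$. For every $\epsilon>0$ there are $\sigma',c'>0$ such that $(w_n,y_n)\in U$ and $\varepsilon_n\le\sigma'$ imply $\Psi_{n+1}\le\max\{\Psi_n-c',\epsilon\}$.*

*(c) The set of $y_0$ for which the sequence never enters $U$ has measure zero.*

*Proof.* By compactness, there is $\bar\sigma\in(0,1]$ such that the first assertion of Lemma 3(i), and also (iii) and (iv), hold on $D_{\bar\sigma}$. We may also require $|y|<r_0-1$ at all zeros of $\Psi$ in $D_{\bar\sigma}$. Below, $h$ is chosen small first, and $\sigma\le\bar\sigma$ afterwards.

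(a) Where $|y|\ge r_0$ in $D_{\bar\sigma}$, we have $\langle V,y\rangle\le-c$. Lemma 4 gives $|y_{n+1}|\le\max\{|y_n|-ch,\ r_0+1\}$.

(b) On $D_0\cap\overline U$ we have $\Psi\le M|\nabla\Psi|$. Lemma 3(ii), Lemma 4 and Taylor's formula give
$$|p_C(1)-p_C(0)|\le Mh\Psi^m|\nabla\Psi|,\qquad\Psi(w,\Phi_h(w,y))\le\Psi-ch\Psi^m|\nabla\Psi|^2.\tag{11}$$
On this compact set, $\Psi$ does not increase, and it decreases by a fixed amount where $\Psi\ge\epsilon/2$. The asserted inequality follows by uniform continuity.

Its case $\epsilon=\delta/2$ gives $\Psi_{n+1}<\delta$. The next point also lies in $\Omega$, because $\overline U\cap D_{\bar\sigma}$ is a compact subset of $\Omega$ and the increment is $O(h+\sigma)$. So it lies in $U$.

(c) On the compact set $D_{\bar\sigma}\setminus U$ there are $c_0,M_1>0$ with
$$\operatorname{div}(\rho W)\ge2c_0\rho,\qquad\langle W,\nabla\Psi\rangle\ge-M_1\Psi^{3/2}.$$
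The second inequality holds because $|\nabla\Psi|\le M\Psi^{1/2}$, and because $\Psi$ is bounded away from zero where $a\le0$.

Choose $\psi_0>0$ such that $mM_1\sqrt{\psi_0}\le c_0$ and $\rho=1$ on $D_{\bar\sigma}\cap\{\Psi\le\psi_0\}$. Take a smooth function $\chi$ with values in $[0,1]$ that vanishes on $[0,\psi_0/2]$ and equals $1$ on $[\psi_0,\infty)$. Define
$$\mu(w,y)=\rho(y)\exp\Big(-m\int_0^{\Psi(w,y)}\frac{\chi(s)}s\,ds\Big).$$
This density is smooth, positive and independent of $h$. It equals $1$ on $D_{\bar\sigma}\cap\{\Psi\le\psi_0/2\}$. On $D_{\bar\sigma}\setminus U$,
$$\frac{\operatorname{div}(\mu V)}\mu=\Psi^m\frac{\operatorname{div}(\rho W)}\rho+m\big(1-\chi(\Psi)\big)\Psi^{m-1}\langle W,\nabla\Psi\rangle\ge c_0\Psi^m.$$
Since $|W|\le M\Psi^{1/2}$, we have $|V|+|\partial_yV|\le M\Psi^m$. For small $h$, Lemma 4 therefore gives, on the same set,
$$\ln\frac{\mu(w,\Phi_h(w,y))\det\partial_y\Phi_h}{\mu(w,y)}=h\frac{\operatorname{div}(\mu V)}\mu+O(h^2\Psi^m)\ge\tfrac12c_0h\Psi^m.$$

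Now pass from $(w_n,\Phi_h(w_n,y_n))$ to $(w_{n+1},y_{n+1})$. If $\Psi_n\le\psi_0/4$, then $\mu=1$ at both points, for small $h$ and $\sigma$. Otherwise $\ln\mu$ changes by at most $M\sigma$, which we make smaller than $\frac14c_0h(\psi_0/4)^m$.

Let $\mathcal B$ be the closed set of those $y_0$ whose sequences avoid $U$. Multiplying the estimates over successive steps gives
$$\det\frac{\partial y_n}{\partial y_0}\ge c\exp\Big(\tfrac14c_0h\sum_{j<n}\Psi_j^m\Big)\qquad(y_0\in\mathcal B).\tag{12}$$
The map $y_0\mapsto y_n$ is injective and takes values in a fixed ball. So the integral of the left side over $\mathcal B$ is bounded in $n$. By monotone convergence, $\Psi_n\to0$ almost everywhere on $\mathcal B$.

Suppose that $\mathcal B$ has positive measure. By Egorov's theorem, the convergence is uniform on a subset of positive measure. By (12), the images of this subset have volumes bounded away from zero. However, the volume of $\{|y|\le r_1:\Psi(w,y)\le\epsilon\}$ tends to zero with $\epsilon$, uniformly in $w$. Indeed, on this set the length of a fixed edge is close either to zero or to its target value. This contradiction proves (c). $\square$

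The last lemma uses the bounded generating pair of [23].

**Lemma 6.** *Let $j\in\mathcal N_i$ be at rest. There are $c_1>0$ and a smooth bounded input $u_i(t,z_{ij})$, compactly supported in $t\in(0,1)$ and zero for $z_{ij}\le L^2$, such that*
$$|p_i(1)-p_j|\le\max\{|p_i(0)-p_j|-c_1,\ 2L\}.$$

*Proof.* Put $x=R_i^\top(p_i-p_j)$, so that $\dot x=u_i$. Let $\eta(|x|)$ be a smooth cutoff that vanishes for $|x|\le L$ and equals $1$ for $|x|\ge L+1$. The fields $\eta\sin|x|\,\partial_{x_s}$ and $\eta\cos|x|\,\partial_{x_s}$ are bounded together with all their derivatives. By (5),
$$\sum_s\big[\eta\sin|x|\,\partial_{x_s},\ \eta\cos|x|\,\partial_{x_s}\big]=-\eta^2\frac x{|x|}.$$
Lemma 1 with $\ell=2$ and $\nu=3$ gives $x(1)=x-h\eta^2x/|x|+O(h^2)$, uniformly in the initial point $x\in\mathbb R^d$. Take $h$ small and $c_1=h/2$. $\square$

We call this input a *homing step*.

### A.2 Proof of Theorem 2

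*Step 1. Proof of I.* If the points of $\mathcal T$ are equilibria, then each $u_i$ vanishes at the target distances. Let $S$ be closed and not rigid. Arbitrarily close to $p^*$ there are configurations with $p_S\in\mathcal Z_S\setminus\mathcal T_S$. By uniqueness of solutions, $p_S$ stays constant. Such solutions do not approach $\mathcal T$.

*Step 2. The control law.* Assume A1. Choose a root in $C_1$. Give every other agent $i$ a parent in $\mathcal N_i$, namely the next agent on a shortest directed path to the root. One period consists of two phases.

- In the *gathering phase*, the agents other than the root move one at a time, parents before children. Agent $i$ performs $n_i$ homing steps towards its parent.
- In the *shaping phase*, the components move one at a time, in the order $C_1,C_2,\dots$. Each component $C$ with an edge performs $n_C$ shaping steps, with its own $h$ and $n_C$ from Lemma 5.

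Let $b$ bound the distance that any agent can travel in one shaping phase. Let $b_j$ bound the distance that agent $j$ can travel in one gathering phase, with $b_j=0$ for the root. Choose the numbers $n_i$ successively so that
$$n_ic_1\ge2b+b_j+1,\qquad j\text{ the parent of }i.\tag{13}$$

The resulting law has the form (3). It is smooth, periodic and bounded, and it vanishes at the target distances. Its solutions exist for all times. Since (3) has no drift, slowing the clock gives $|u_i|\le\bar u$ without changing the paths.

*Step 3. Reduction to (10).* Let $l_i$ be the distance from $i$ to its parent at the end of a gathering phase. By Lemma 6 and (13), its value one period later is at most $\max\{l_i-1,2L\}$. Along every solution, all these distances are therefore eventually at most $2L$. The diameter of the formation at the end of a gathering phase is then at most $2(N-1)L$.

Fix $C=C_k$ with an edge. Suppose that $p_{S_{k-1}}$ stays sufficiently close to $\mathcal T_{S_{k-1}}$ from some time on. The agents of $S_{k-1}$ then rest during gathering. Their displacement per period tends to zero with their distance from $\mathcal T_{S_{k-1}}$, because the law is smooth and vanishes there. In particular, eventually $|y|\le r_1$ when $C$ begins its turn.

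By Lemma 5(a), such a turn ends with $|y|\le r_0+1$. All edges of $C$ then have length at most $2(r_0+1)+|w|\le L$. So $C$ rests during the next gathering phase and, by induction, during all later ones.

From then on, its successive shaping steps obey (10). The data $w_n,\tau_n$ depend only on the trajectory of $S_{k-1}$. The numbers $\varepsilon_n$ are uniformly small if $p_{S_{k-1}}$ stays close to $\mathcal T_{S_{k-1}}$, and they tend to zero if it approaches this set. For $k=1$, they vanish.

*Step 4. Asymptotic stability.* We prove by induction on $k$ that $\mathcal T_{S_k}$ is asymptotically stable for the closed subsystem $S_k$. If $C_1$ has no edge, it is a single resting agent, and the case $k=1$ is trivial.

Otherwise, start sufficiently close to $\mathcal T_{S_k}$ at the beginning of a period. The agents of $S_k$ rest during the first gathering phase, and $(w_0,y_0)\in U$ with $\Psi_0$ small. By the induction hypothesis, (10) holds from the start, $\sup_n\varepsilon_n$ is as small as we wish, and $\varepsilon_n\to0$. Lemma 5(b) shows that the sequence stays in $U$, that $\sup_n\Psi_n$ is as small as we wish, and that $\Psi_n\to0$.

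Lemmas 2(i) and 3(i), together with compactness modulo translations, give the following implication for $(w,y)\in U$:
$$\operatorname{dist}(p_{S_{k-1}},\mathcal T_{S_{k-1}})+\Psi\to0\quad\Longrightarrow\quad\operatorname{dist}(p_{S_k},\mathcal T_{S_k})\to0.\tag{14}$$
This proves stability and attraction at the beginnings of the shaping steps. The points of $\mathcal T_{S_k}$ are equilibria of a smooth periodic system. Gronwall's inequality therefore extends both properties to all times and all initial times.

*Step 5. Almost global attraction.* We again use induction on $k$, the case of a single resting agent being trivial. Fix an initial condition for $S_{k-1}$ whose solution approaches $\mathcal T_{S_{k-1}}$. By Step 3, every corresponding solution of $C_k$ obeys (10), with $\varepsilon_n\le\sigma$ and $\varepsilon_n\to0$, from some period $j$ on. If this sequence enters $U$, then Lemma 5(b) and (14) show that $p_{S_k}$ approaches $\mathcal T_{S_k}$.

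For each $j$, Lemma 5(c) says that the states whose sequences avoid $U$ form a null set. The map from the initial value of $p_C$ to its value at any later time is a diffeomorphism. The exceptional initial values of $p_C$ therefore lie in a countable union of null sets. The set of attracted initial conditions of $S_k$ is open by Step 4, so Fubini's theorem completes the induction. This proves II.

*Step 6. Proof of III.* There is now a single component and no anchors. Every solution attracted to $\mathcal T$ eventually satisfies (11) at each shaping step. With $|\nabla\Psi|\ge c\Psi^\theta$, this gives
$$\Psi_{n+1}\le\Psi_n-c\Psi_n^{m+2\theta},\qquad\text{hence}\qquad\Psi_n=O\big(n^{-1/(m+2\theta-1)}\big).$$
Let $p^n$ be the configuration at the beginning of the $n$-th of these steps. Concavity and (11) give
$$\Psi_n^{1-\theta}-\Psi_{n+1}^{1-\theta}\ge(1-\theta)\Psi_n^{-\theta}(\Psi_n-\Psi_{n+1})\ge c\,|p^{n+1}-p^n|,$$
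unless $\Psi_n=0$, in which case the solution is constant. So $p^n$ converges to some $p^\infty\in\mathcal T$, and $|p^n-p^\infty|\le M\Psi_n^{1-\theta}$. By Lemma 4, the deviation during the $n$-th step is $O(\Psi_n)$. Therefore III holds with $\kappa=(1-\theta)/(m+2\theta-1)$. $\square$
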